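\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Threshold effects on lattices: a short proof]
{Threshold effects for two-particle lattice Hamiltonians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h(k)$ be the energy operator of two particles on $\Z^3$ with total
quasi-momentum $k$ and conditionally negative definite dispersion relations.
Albeverio, Lakaev, Makarov and Muminov proved that if $h(0)$ has a threshold
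eigenvalue or a virtual level, then every $h(k)$, $k\ne0$, has an eigenvalue
below its essential spectrum. We give a short proof that treats both
alternatives at once. An integrable solution of the Schr\"odinger equation is
cut off where it is large, and $h(k)$ is tested on two translated copies of the
result, one of them reflected. The argument needs no smoothness and works in
every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of Albeverio, Lakaev,
Makarov and Muminov \cite[Theorem 5.4]{ALMM} on the emission of bound states
from the threshold of a two-particle lattice Hamiltonian.

In the continuum, the binding of a pair does not depend on its total momentum.
On a lattice it does, because the kinetic energy of the relative motion changes
with the quasi-momentum $k$. According to \cite{ALMM}, this change favors
binding whenever the dispersion relations are conditionally negative definite:
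a {\it threshold eigenvalue} or a {\it virtual level} of the fiber Hamiltonian
$h(0)$ produces a bound state of $h(k)$ for each $k\ne0$. The two particles may
be different, and the interaction may change sign.

For attractive interactions one can use the Birman-Schwinger principle,
extended to the threshold. This is done in \cite{ALA} for the standard
Laplacian and equal masses, where the emitted eigenvalues are also counted, and
in \cite{LBP} for two identical bosons on $\Z^d$. Analogues for two fermions
are given in \cite{LK} and \cite{LA}. The only proof of the theorem in its full
generality that we know of is the original one.

That proof distinguishes three cases, according to whether $h(0)$ has spectrum
below the threshold, a threshold eigenvalue, or a virtual level. The first two
are settled by a separate theorem on the ground state energy
\cite[Theorem 5.3]{ALMM}, after passing to an eigenfunction of even modulus. In
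the third, a symmetrized eigenfunction of the Birman-Schwinger operator is
multiplied by the free resolvent at a point below the threshold. The limit of
the resulting energies is then identified, using the quadratic behavior of the
dispersion relations at their minima, and the symmetry argument is repeated.

We use only one property of a threshold state $f$, namely that it is
{\it integrable} in the momentum representation. Replace $f$ by zero wherever
$|f|>n$. The new function is square integrable and, on the set where it does not
vanish, it satisfies the Schr\"odinger equation up to a uniformly small error.
Testing $h(k)$ on a translate and on a reflected translate of this function
finishes the proof. Thus there are no cases, no symmetrization of $f$, no
resolvents, and no singular integral to evaluate in the limit. The same
computation gives both theorems of \cite[Section 5]{ALMM}, under weaker
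assumptions.

Two ingredients are taken from \cite{ALMM}: the translation to a minimum point
of the two-particle dispersion relation, and the comparison of kinetic energies
in Lemma \ref{kinetic}, which we prove afresh. The simplification lies in the
remainder of the argument. Cutting off a zero-energy solution to obtain states
of small energy is a familiar device in criticality theory (see, e.g.,
\cite{KPP}), where it is applied in the coordinate representation to positive
solutions of non-negative operators. Here the cut is made in the momentum
representation, and no positivity of $f$ or of $h(0)$ is required.

Section 2 contains the hypotheses and definitions, and Section 3 the entire
proof. For completeness, Appendix \ref{app} verifies the classical
L\'evy-Khinchin formula in the form we use. Numbered statements of \cite{ALMM}
are cited from the arXiv version.

\section{The two-particle Hamiltonian}

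\subsection{Dispersion relations}
Let $\T^d=(\R/2\pi\Z)^d$, $d\ge1$. All integrals are over $\T^d$, and $\|\cdot\|_r$
is the norm of $L^r(\T^d)$. A real-valued function $\varepsilon$ on $\T^d$ is
{\it conditionally negative definite} if it is even and
\begin{equation}\label{cnd}
\sum_{i,j}\varepsilon(p_i-p_j)z_i\bar z_j\le0
\end{equation}
for all finite families $p_i\in\T^d$, $z_i\in\C$ with $\sum_i z_i=0$.

\begin{hypothesis}\label{basic}
The dispersion relations $\varepsilon_1,\varepsilon_2$ are real-valued,
continuous and conditionally negative definite, and each attains its minimum
only at the origin. The interaction $v$ is a bounded measurable function on
$\T^d$ with $v(-p)=\overline{v(p)}$.
\end{hypothesis}

Adding a constant to $\varepsilon_\alpha$ shifts all the operators below by
that constant, so we assume throughout that
$\varepsilon_1(0)=\varepsilon_2(0)=0$. The L\'evy-Khinchin formula (see
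\cite{BCR} or Appendix \ref{app}) then reads
\begin{equation}\label{LK}
\varepsilon_\alpha(p)=\sum_{s\in\Z^d\setminus\{0\}}a_\alpha(s)\bigl(1-\cos(p,s)\bigr),
\qquad a_\alpha(s)\ge0,\quad \sum_s a_\alpha(s)<\infty .
\end{equation}

\subsection{The fiber operators}
For $k\in\T^d$ the fiber Hamiltonian is the bounded self-adjoint operator on
$L^2(\T^d)$ given by $h(k)f=\cE_kf+Vf$, where
\[
\cE_k(p)=\varepsilon_1(p)+\varepsilon_2(k-p),\qquad
(Vf)(p)=(2\pi)^{-d/2}\int v(p-t)f(t)\,dt .
\]
The integral makes sense for all $f\in L^1(\T^d)$, and
\begin{equation}\label{Vbound}
\|Vf\|_\infty\le\|v\|_\infty\|f\|_1 .
\end{equation}
Put
\[
m(k)=\inf\spec h(k),\qquad \cE_{\min}(k)=\min_p\cE_k(p),
\]
so that $\cE_{\min}(0)=0$. Since $V$ is Hilbert-Schmidt, Weyl's theorem on the
invariance of the essential spectrum under compact perturbations
\cite[Section XIII.4]{RS} shows that the essential spectrum of $h(k)$ is the
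range of $\cE_k$. Its bottom, the {\it threshold}, is $\cE_{\min}(k)$.

\subsection{A virtual level and threshold eigenvalues}
Hypothesis \ref{basic} and the following one together are the assumptions of
\cite[Hypothesis 5.1]{ALMM}. We need the second only to define a virtual level
as in that paper.

\begin{hypothesis}\label{smooth}
The dimension is $d=3$, the functions $\varepsilon_\alpha$ are twice
differentiable with non-degenerate minima, and $v$ is continuous.
\end{hypothesis}

Under these assumptions $\cE_0(p)\ge c|p|^2$ with $c>0$, where $|p|$ is the
distance from $p$ to the origin of the torus. Hence $1/\cE_0\in L^1(\T^3)$, and
$G\psi=V(\psi/\cE_0)$ defines an operator on $C(\T^3)$.

\begin{definition}[{cf. \cite[Definition 3.4]{ALMM}}]\label{virtual}
The operator $h(0)$ has a {\it threshold eigenvalue} if $h(0)f=0$ for some
non-zero $f\in L^2(\T^3)$. It has a {\it virtual level} if $G\psi=-\psi$ for some
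$\psi\in C(\T^3)$ with $\psi/\cE_0\notin L^2(\T^3)$.
\end{definition}

\section{Bound states of the fiber operators}

We first compare the kinetic energies at quasi-momenta $k$ and $0$ (cf.
\cite[Lemmas 2.2 and 5.2]{ALMM}).

\begin{lemma}\label{kinetic}
Assume Hypothesis \ref{basic}, and let $k,q\in\T^d$, $k\ne0$. Then
\[
F(p):=\cE_0(p)+\cE_k(q)-\tfrac12\bigl[\cE_k(q+p)+\cE_k(q-p)\bigr]>0
\quad\text{for a.e. } p\in\T^d .
\]
\end{lemma}

\begin{proof}
The function $e(x)=1-\cos x$ satisfies
$e(x)+e(y)-\frac12[e(y+x)+e(y-x)]=e(x)e(y)$. Therefore, by \eqref{LK},
\begin{equation}\label{F}
F(p)=\sum_{s\ne0}b(s)\bigl(1-\cos(p,s)\bigr),
\end{equation}
where $b(s)=a_1(s)(1-\cos(q,s))+a_2(s)(1-\cos(k-q,s))\ge0$. As $q$ and $k-q$
are not both zero, $\sum_s b(s)=\varepsilon_1(q)+\varepsilon_2(k-q)>0$. So
$b(s)>0$ for some $s\ne0$, and that term of \eqref{F} is positive almost
everywhere.
\end{proof}

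The next theorem applies to eigenfunctions and resonance functions alike.

\begin{theorem}\label{general}
Assume Hypothesis \ref{basic}. Suppose that $\lambda\in\R$ and that the
equation
\begin{equation}\label{schr}
(\cE_0-\lambda)f+Vf=0
\end{equation}
has a non-zero solution $f\in L^1(\T^d)$. Then
\[
m(k)<\cE_{\min}(k)+\lambda\qquad\text{for all } k\ne0 .
\]
\end{theorem}

\begin{proof}
Choose $q$ with $\cE_k(q)=\cE_{\min}(k)$, and let $F$ be as in Lemma
\ref{kinetic}. For $g\in L^2(\T^d)$ put
\[
g_+(p)=g(p-q),\qquad g_-(p)=\overline{g(q-p)} .
\]
Both functions have the norm of $g$, and $(Vg_\pm,g_\pm)=(Vg,g)$. Indeed, the
substitutions $(p,t)\mapsto(p-q,t-q)$ and $(p,t)\mapsto(q-t,q-p)$ in the double
integral preserve $p-t$. Also
$(\cE_kg_\pm,g_\pm)=\int\cE_k(q\pm p)|g(p)|^2dp$. Averaging the two
inequalities $m(k)\|g\|_2^2\le(h(k)g_\pm,g_\pm)$ gives
\begin{equation}\label{average}
\bigl(m(k)-\cE_{\min}(k)\bigr)\|g\|_2^2\le(h(0)g,g)-\int F|g|^2\,dp .
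\end{equation}

Now let $f_n=f$ where $|f|\le n$, and $f_n=0$ elsewhere. Then $f_n\in L^2(\T^d)$.
On the set where $f_n\ne0$, equation \eqref{schr} gives
$(h(0)-\lambda)f_n=V(f_n-f)$. Hence \eqref{average} with $g=f_n$, together with
\eqref{Vbound}, yields
\begin{equation}\label{key}
\bigl(m(k)-\cE_{\min}(k)-\lambda\bigr)\|f_n\|_2^2
\le\|v\|_\infty\|f\|_1\|f-f_n\|_1-\int F|f_n|^2\,dp .
\end{equation}
As $n\to\infty$, the first term on the right tends to zero, since $f$ is
integrable. The integral is non-decreasing in $n$ and eventually positive, since
$F>0$ a.e.\ and $f\ne0$. Thus the right-hand side is negative for large $n$,
which proves the theorem.
\end{proof}

The main result of \cite{ALMM} is the case $\lambda=0$.

\begin{theorem}[{\cite[Theorem 5.4]{ALMM}}]\label{main}
Assume Hypotheses \ref{basic} and \ref{smooth}. If $h(0)$ has a threshold
eigenvalue or a virtual level, then for every $k\in\T^3\setminus\{0\}$ the
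operator $h(k)$ has a discrete eigenvalue below the bottom $\cE_{\min}(k)$ of
its essential spectrum.
\end{theorem}

\begin{proof}
A threshold eigenfunction lies in $L^2(\T^3)\subset L^1(\T^3)$ and solves
\eqref{schr} with $\lambda=0$. For a virtual level, $f=\psi/\cE_0$ is non-zero
and integrable, and $Vf=G\psi=-\cE_0f$. In either case Theorem \ref{general}
gives $m(k)<\cE_{\min}(k)$. So the point $m(k)$ of the spectrum lies below the
essential spectrum, and is an isolated eigenvalue of finite multiplicity.
\end{proof}

The remarks below play no part in the proof.

\begin{remark}
If $m(0)$ is an eigenvalue of $h(0)$, Theorem \ref{general} with $\lambda=m(0)$
gives
\[
\cE_{\min}(k)-m(k)>\cE_{\min}(0)-m(0),\qquad k\ne0 .
\]
This is \cite[Theorem 5.3]{ALMM}, now in any dimension and without smoothness
assumptions.
\end{remark}

\begin{remark}
In Theorem \ref{general} the integrable function $f$ cannot be replaced by a
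finite measure. For $v=0$ and $\lambda=0$ the Dirac measure at the origin solves
\eqref{schr}, whereas $m(k)=\cE_{\min}(k)$ for all $k$.
\end{remark}

\begin{remark}
Inequality \eqref{key} also estimates the binding energy. Under the assumptions
of Theorem \ref{main},
\begin{equation}\label{quartic}
\cE_{\min}(k)-m(k)\ge c\,|k|^4,\qquad k\in\T^3 .
\end{equation}
Here and below $c$ and $C$ denote positive constants independent of $k$ and $n$.

To see this, let $k\ne0$ and $\delta=\cE_{\min}(k)=\sum_s b(s)$. Fix $n_0$ with
$f_{n_0}\ne0$. The numbers $\int(1-\cos(p,s))|f_{n_0}|^2dp$, $s\ne0$, are
positive, and they tend to $\|f_{n_0}\|_2^2$ as $|s|\to\infty$ by the
Riemann-Lebesgue lemma. So \eqref{F} gives $\int F|f_n|^2dp\ge c\delta$ for
$n\ge n_0$. Next, $|f|=|Vf|/\cE_0\le C|p|^{-2}$, whence
$\|f-f_n\|_1\le Cn^{-1/2}$ and $\|f_n\|_2^2\le Cn^{1/2}$. Since $\delta$ is
bounded, we may take $n=A\delta^{-2}$ in \eqref{key} with a large constant $A$,
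and obtain $\cE_{\min}(k)-m(k)\ge c\delta^2$. Finally,
$\delta\ge c(|q|^2+|k-q|^2)\ge c|k|^2/2$, and \eqref{quartic} follows.
\end{remark}

\appendix
\section{The L\'evy-Khinchin formula}\label{app}

Formula \eqref{LK} is classical and is quoted without proof in \cite{ALMM}. Here
is the standard verification.

Let $\varepsilon$ be real-valued, continuous and conditionally negative
definite, with $\varepsilon(0)=0$. Its Fourier coefficients
$\hat\varepsilon(s)=(2\pi)^{-d}\int\varepsilon(p)e^{-\mathrm{i}(p,s)}dp$ are
real and even in $s$. Given $s\ne0$ and an integer $N>|s|$, let $p_j$ run over
the subgroup $(2\pi/N)\Z^d/2\pi\Z^d$ and put $z_j=e^{-\mathrm{i}(p_j,s)}$. Then
$\sum_jz_j=0$, and \eqref{cnd} becomes
\[
N^{-d}\sum_j\varepsilon(p_j)e^{-\mathrm{i}(p_j,s)}\le0 .
\]
Letting $N\to\infty$ shows that $a(s):=-\hat\varepsilon(s)\ge0$. The Fej\'er
means of $\varepsilon$ at the origin tend to $\varepsilon(0)=0$, so
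$\sum_{s\ne0}a(s)=\hat\varepsilon(0)<\infty$ by monotone convergence. The
Fourier series of $\varepsilon$ therefore converges absolutely, and it takes the
form \eqref{LK}.

\end{document}
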